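# A short proof of metastability for mean-field particles with quadratic interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ diffusing particles in a multi-well potential, attracted to their barycentre. Monmarché showed that they stay close in relative entropy to a stable mean-field equilibrium for an exponentially long time, and that their exit time from its vicinity is almost exponentially distributed. We give a short proof of both theorems from classical tools. It does not modify the dynamics, and it uses logarithmic Sobolev inequalities only for product measures. It also needs fewer moments, reaches a longer time horizon, and identifies the exponential growth rate of the mean exit time.

## 1. Introduction

### 1.1 Setting and result

For $x\in(\mathbb R^d)^N$ write $\bar x=\frac1N\sum_i x_i$. We study
$$dX^i_t=-\nabla V(X^i_t)\,dt-(X^i_t-\bar X_t)\,dt+\sqrt2\,\sigma\,dB^i_t,\qquad X_0\sim\rho_0^{\otimes N},$$
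and denote the law of $X_t$ by $\rho^N_t$. The mean-field limit $\rho_t$ is the law of the solution of
$$dY_t=-\nabla V(Y_t)\,dt-(Y_t-m_t)\,dt+\sqrt2\,\sigma\,dB_t,\qquad m_t=\mathbb EY_t,\quad Y_0\sim\rho_0 .$$
Define probability measures $\nu_m$ and their means by
$$\nu_m(dy)\propto e^{-[V(y)+|y-m|^2/2]/\sigma^2}dy,\qquad f(m)=\int y\,\nu_m(dy).$$
We make the following assumptions.

* **(V)** $V\in C^2(\mathbb R^d)$ is the sum of a strongly convex function and a bounded one. Moreover $\nabla^2V\ge -L$ and $V(y)\ge c|y|^\beta-C$, for some $L,c,C>0$ and $\beta>2$.
* **(D)** $f(m_*)=m_*$ and $|\nabla f(m_*)|<1$. The set $D\subsetneq\mathbb R^d$ contains $m_*$ in its interior and contains no other fixed point of $f$. Either $d=1$ and $D$ is a closed, possibly unbounded, interval, or $D$ is a closed ball centred at $m_*$ on which $|\nabla f|<1$.
* **(I)** $\rho_0$ has a finite second moment, and $\rho_t\to\rho_*:=\nu_{m_*}$ weakly as $t\to\infty$.

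These follow from Assumption 1 of [M]. The growth bound in (V) comes from integrating the condition $y\cdot\nabla V(y)\ge|y|^\beta$ along rays. That $m_*$ is interior to $D$ is implicit in [M], whose proofs begin by fixing a ball around $m_*$ inside $D$.

Let $H$ denote relative entropy, and set
$$\tau_N=\inf\{t\ge0:\bar X_t\notin D\},\qquad t_N=\mathbb E_{\rho_*^{\otimes N}}\tau_N,$$
$$J(m)=\inf\{H(\rho\,|\,\rho_*):\rho\text{ has mean }m\}-\frac{|m-m_*|^2}{2\sigma^2}.$$
Thus $\sigma^2J(m)$ is the least free energy at barycentre $m$, relative to that of $\rho_*$.

**Theorem.** *Assume (V), (D) and (I). The following hold for all $N\ge1$, with positive constants independent of $N$ and $t$. The constants $c$ and $\lambda$ do not depend on $\rho_0$.*

**(a)** *We have $t_N\ge ce^{cN}$. Moreover $\frac1N\log t_N\to\min_{\partial D}J$ as $N\to\infty$.*

**(b)** *Suppose that $m_t$ is interior to $D$ for all $t\geq0$, and that $\rho_0$ has a finite moment of order $k+1$, where $k\ge1$. Then*
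$$\Big|\frac{\mathbb E\tau_N}{t_N}-1\Big|+\sup_{s\ge0}\big|\mathbb P(\tau_N\ge st_N)-e^{-s}\big|\le \frac C{N^{k}}.$$

**(c)** *For all $t\ge1$,*
$$H(\rho^N_t\,|\,\rho_*^{\otimes N})\le C\Big(Ne^{-\lambda t}+1+e^{-c\sqrt N}\,\frac t{t_N}\Big).$$

### 1.2 Previous results and what is new

The Theorem contains the main results of Monmarché [M, Proposition 1, Theorems 2 and 3]. That paper also assumes $|\nabla V(y)|\le|y|^\theta$ at infinity, which we do not need.

| | [M] | Here |
|---|---|---|
| Mean exit time | exponential lower bound | exact exponential rate |
| Moments required in (b) | $\max(2k+3,\,4^k(\theta-1)^{2k})$ | $k+1$ |
| Moments required in (c) | $\max(7,\,16(\theta-1)^4)$ | $2$ |
| Horizon for $H\le C(Ne^{-\lambda t}+1)$ | $t_N/\ln N^2$ | $e^{c\sqrt N}t_N$ |

The proof in [M] is the only one I know. Several related works address different statements.

* Chan-ashing and Cormier [CC] prove exponentially long confinement of the empirical measure in a small Wasserstein ball, without assuming reversibility.
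* Banerjee [Ba] obtains sharp exponential time scales for smooth interactions on the circle.
* Bashiri and Menz [BM] estimate mean transition times in a double well, from special initial laws.
* Monmarché [M2] proves Eyring–Kramers formulas for models in which the barycentre is an autonomous diffusion.

The main contribution here is the simplification. The proof in [M] constructs a modified dynamics and proves a uniform logarithmic Sobolev inequality (LSI) for it, using the mean-field LSI of [W1] and Lyapunov criteria. It then uses the nonlinear stability theory of [MR], the exit-time theorem of [LM], Wasserstein concentration of empirical measures, and path-space deviation bounds. We use none of these, and no lemma of [M]. In particular we neither need nor reprove the uniform LSI criterion of [M]. The results we quote are listed in Section 2.

Our argument also repairs a step in the arXiv version of [M]. The proof of Theorem 2 there bounds the probability of exiting before $t_N/\ln N^2$ by $O(N^{-2})$. By the exponential law this probability is of order $1/\ln N^2$, so that argument as written reaches only the horizon $t_N/N^2$. Part (c) shows that the stated theorem is nevertheless true.

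### 1.3 Method

The Gibbs measure is a mixture of product measures, indexed by a field $m\in\mathbb R^d$. Restricting this field to a neighbourhood of $D$ gives a measure with a uniform Poincaré inequality (Lemma 1). Hence the original process, killed on exit, has one exponentially small eigenvalue below a gap of order one (Lemma 2). The resulting errors are exponentially small in $L^2$. A dimension-free Harnack inequality transfers them to the actual initial law at a cost of only $e^{\varepsilon N}$ (Lemma 3). The same mixture gives an LSI with an error term (Lemma 4), and (c) follows from Grönwall's lemma.

Several ingredients are borrowed. The mixture argument in Lemma 1(iii) is the Poincaré version of that of Bauerschmidt and Bodineau [BB], also used in [M, BBD]. Lemma 1(iv) is the iteration of Gromov and Milman [GM]. Deducing exponential exit laws from a restricted spectral gap is a known principle; see [BG]. LSIs with an error term are used for propagation of chaos in [CRW, W2].

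## 2. Preliminaries

The change of variables $y\mapsto(y-m_*)/\sigma$ replaces $V$ by $\sigma^{-2}V(m_*+\sigma\,\cdot)$ and preserves the assumptions and conclusions. So we take **$\sigma=1$ and $m_*=0$**. Constants $c,C>0$ may change from line to line. They never depend on $N$, $t$, $x$ or $m$.

Put
$$\Lambda(m)=\log\int e^{m\cdot y}\rho_*(dy),\qquad w(m)=\tfrac12|m|^2-\Lambda(m).$$
Then $\nu_m=e^{m\cdot y-\Lambda(m)}\rho_*$, $f=\nabla\Lambda$, $\nabla f=\operatorname{Cov}(\nu_m)$ and $\nabla w(m)=m-f(m)$. Since $\beta>2$, we have $\int e^{a|y|^2}d\rho_*<\infty$ for every $a$. Hence $0\le\Lambda(m)=o(|m|^2)$ at infinity, and by convexity $f(m)=o(|m|)$.

The process $X$ has generator $\Delta-\nabla U\cdot\nabla$, where $U(x)=\sum_i[V(x_i)+\frac12|x_i-\bar x|^2]$ satisfies $\nabla^2U\ge-L$. Its semigroup $P_t$ is reversible for the unnormalised Gibbs measure
$$G=e^{N|\bar x|^2/2}\rho_*^{\otimes N}\propto e^{-U}dx .$$
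For fixed $\delta>0$ and $a\ge0$,
$$G\ge\rho_*^{\otimes N},\qquad G(|\bar x|\le\delta)\ge c_\delta,\qquad \int e^{aN|\bar x|^2}dG\le e^{C_aN}. \tag{1}$$
The second bound follows from the law of large numbers, and the third from $N|\bar x|^2\le\sum_i|x_i|^2$. We write $\|u\|^2=\int u^2dG$ and $\mathcal E(u)=\int|\nabla u|^2dG$.

Besides Itô calculus and the spectral theorem, we use the following classical facts.

**Product LSI** [BGL, Ch. 5]. By (V), the Bakry–Émery criterion, Holley–Stroock perturbation and tensorisation,
$$\operatorname{Ent}_{\nu_m^{\otimes N}}(u^2)\le C\int|\nabla u|^2d\nu_m^{\otimes N}. \tag{2}$$
This implies the same bound for $\operatorname{Var}_{\nu_m^{\otimes N}}(u)$. In particular $\operatorname{Cov}(\nu_m)$ is bounded, so $f$ is Lipschitz. By Herbst's argument,
$$\int e^{cN|\bar x-f(m)|^2}d\nu_m^{\otimes N}\le2. \tag{3}$$

**Brascamp–Lieb inequality** [BGL, Ch. 4]. A probability measure proportional to $e^{-W}$ on a ball, with $\nabla^2W\ge\kappa>0$, satisfies $\operatorname{Var}(g)\le\kappa^{-1}\mathbb E|\nabla g|^2$.

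**Wang's Harnack inequality** [Wa; BGL, §5.6]. Since $\nabla^2U\ge-L$, there is $K$, depending only on $L$, such that for all Borel $g\ge0$,
$$(P_1g(x))^2\le e^{K|x-z|^2}P_1(g^2)(z). \tag{4}$$
Multiply by $e^{-K|x-z|^2}$ and integrate against $\rho_*^{\otimes N}(dz)\le G(dz)$. Jensen's inequality and the invariance of $G$ give
$$P_1g(x)\le e^{C(N+|x|^2)}\|g\|. \tag{5}$$

**Killed semigroups** [FOT, §4.4]. For an open set $\Omega$, the semigroup of $X$ killed on leaving $\Omega$ is self-adjoint on $L^2(\Omega,G)$. Its quadratic form is $\mathcal E$, with domain $H^1_0(\Omega,G)$.

**Entropy dissipation** [AGS, Ch. 11]. Write $\rho_t^N=u_t^2G$ with $u_t\geq0$. If $F(t)=\int u_t^2\log u_t^2\,dG$ is finite at $t=1$, then $F$ is locally absolutely continuous on $[1,\infty)$, and $F'=-4\mathcal E(u_t)$ almost everywhere.

**Fuk–Nagaev inequality** [N]. If $\zeta_i$ are i.i.d. random vectors with a moment of order $k+1\ge2$, then for each $\eta>0$,
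$$\mathbb P(|\bar\zeta-\mathbb E\zeta_1|>\eta)\le CN^{-k}. \tag{6}$$

Cramér's theorem in $\mathbb R^d$ is used only for the limit in (a), and is recalled there.

## 3. A truncated Gibbs measure

Let $D_s=\{m:\operatorname{dist}(m,D)\le s\}$. We can fix $h>0$ so that, on $A:=D_{3h}$,
$$m\cdot\nabla w(m)\ge c|m|^2,\qquad\text{and hence}\qquad c|m|^2\le w(m)\le\tfrac12|m|^2. \tag{7}$$
Indeed, in the ball case $\nabla^2w\ge c$ on $A$ for small $h$. In the interval case, $w'(m)/m$ extends continuously to $0$ with value $1-f'(0)>0$. It does not vanish on $D$ and tends to $1$ at infinity, so it is bounded below by a positive constant on $A$ for small $h$.

Let $\omega(dm)=(N/2\pi)^{d/2}e^{-Nw(m)}dm$, and let $\xi$ be a standard Gaussian vector in $\mathbb R^d$. Expanding the square $|m-\bar x|^2$ gives the Hubbard–Stratonovich identity
$$G(dx)\;\mathbb P\big(\bar x+\xi/\sqrt N\in dm\big)=\nu_m^{\otimes N}(dx)\,\omega(dm). \tag{8}$$
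Define probability measures
$$\omega_A=\frac{\mathbf 1_A\,\omega}{\omega(A)},\qquad \mu=\int\nu_m^{\otimes N}\,\omega_A(dm).$$

**Lemma 1.**

(i) *$\mu\le CG$ everywhere, and $G\le C\mu$ on $\{\bar x\in D_{2h}\}$.*

(ii) *$\int_{\{\bar x\in D_{2h}\}}e^{cN|\bar x|^2}dG\le C$.*

(iii) *$\operatorname{Var}_\mu(u)\le C\int|\nabla u|^2d\mu$ for all $u\in H^1(G)$.*

(iv) *$\mu(\bar x\notin D_h)\le Ce^{-c\sqrt N}\mu(\bar x\notin D)$.*

*Proof.* (i) By (8), $d\mu/dG=\mathbb P(\bar x+\xi/\sqrt N\in A)/\omega(A)$. By (7), $c\le\omega(A)\le C$. The numerator is at most $1$, and is at least $\mathbb P(|\xi|\le h)$ when $\bar x\in D_{2h}$.

(ii) Since $f$ is Lipschitz and $f(0)=0$, we have $|\bar x|^2\le2|\bar x-f(m)|^2+C|m|^2$. So (3) and (7) give $\int e^{cN|\bar x|^2}d\mu\le C$ for small $c$. Now apply (i).

(iii) We first show that, for smooth bounded $g$ with bounded gradient,
$$\operatorname{Var}_{\omega_A}(g)\le\frac CN\int|\nabla g|^2d\omega_A. \tag{9}$$
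For a ball, this is the Brascamp–Lieb inequality. For an interval, let $a=\sup A\le\infty$ and assume, as we may, that $g(0)=0$. By (7), $w(m+s)-w(m)\ge cs^2$ whenever $0\le m\le m+s< a$. Thus $\int_m^ae^{-Nw}\le CN^{-1/2}e^{-Nw(m)}$, and by Fubini,
$$\int_0^ag^2e^{-Nw}=\int_0^a2gg'(m)\Big(\int_m^ae^{-Nw}\Big)dm\le \frac C{\sqrt N}\int_0^a|gg'|e^{-Nw}.$$
Cauchy–Schwarz and the same argument on the negative side prove (9).

By density we may take $u$ smooth and compactly supported. Let $g(m)=\int u\,d\nu_m^{\otimes N}$ and $v(m)=\operatorname{Var}_{\nu_m^{\otimes N}}(u)$. Then $\nabla g=N\operatorname{Cov}_{\nu_m^{\otimes N}}(u,\bar x)$, so $|\nabla g|^2\le CNv$ by Cauchy–Schwarz. By (9) and the Poincaré inequality for $\nu_m^{\otimes N}$,
$$\operatorname{Var}_\mu(u)=\int v\,d\omega_A+\operatorname{Var}_{\omega_A}(g)\le C\int v\,d\omega_A\le C\int|\nabla u|^2d\mu .$$

(iv) Since $(\int u\,d\mu)^2\le\mu(u\ne0)\int u^2d\mu$, part (iii) gives
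$$\mu(u=0)\int u^2d\mu\le C\int|\nabla u|^2d\mu. \tag{10}$$
Let $q(s)=\mu(\bar x\notin D_s)$ and take $u=\min(1,\operatorname{dist}(\bar x,D_s)/\ell)$. By (i) and (1), $\mu(u=0)\ge\mu(\bar x\in D)\ge c$. The map $x\mapsto\bar x$ is $N^{-1/2}$-Lipschitz, so (10) gives $q(s+\ell)\le Cq(s)/(N\ell^2)$. Hence $q$ at least halves over each step of length $\sqrt{2C/N}$. Iterate from $s=0$. ∎

## 4. The killed process

Let $O$ be either $D$ or $D_{2h}$, and let $\Omega=\{x:\bar x\in\operatorname{int}O\}$. The exit time of $X$ from $\Omega$ is almost surely the exit time of $\bar X$ from $O$. This is because $\Omega$ is convex, and a nondegenerate diffusion started on a hyperplane immediately visits both sides.

Let $Q_t$ be the killed semigroup. Functions on $\Omega$ are extended by zero. The bottom of the spectrum is
$$\alpha(O)=\inf\{\mathcal E(u)/\|u\|^2:0\neq u\in H^1_0(\Omega,G)\}.$$

**Lemma 2.** *There is $b>0$ such that the following hold for both choices of $O$.*

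(i) *$0<c\,\mu(\bar x\notin D)\le\alpha(D)\le Ce^{-bN}$ and $\alpha(D_{2h})\le Ce^{-c\sqrt N}\alpha(D)$.*

(ii) *$\|Q_t\mathbf 1_\Omega-e^{-\alpha(O)t}\mathbf 1_\Omega\|\le Ce^{-bN}e^{-\alpha(O)t}$ for all $t\ge0$.*

(iii) *$\mathbb E_x\tau_N\le2/\alpha(D)+C(N+|x|^2)$ for all $x$.*

*Proof.* (i) Fix $0<s<\operatorname{dist}(0,\partial O)$ and let $u_s=\min(1,\operatorname{dist}(\bar x,O^c)/s)$. This function is bounded and Lipschitz and vanishes off $\Omega$. Since $G$ is finite, it belongs to $H^1_0(\Omega,G)$. By (1), $\|u_s\|\ge c_s$. Therefore
$$\alpha(O)+\mathcal E(u_s)+\|\mathbf 1_\Omega-u_s\|^2\le C_s\,G\big(\bar x\in O,\ \operatorname{dist}(\bar x,\partial O)<s\big). \tag{11}$$
This boundary layer is at positive distance from $0$. By Lemma 1(ii), the right side is at most $Ce^{-2bN}$ for some $b>0$.

For $O=D$ and $u\in H_0^1(\Omega,G)$, (10) and Lemma 1(i) give $\mu(\bar x\notin D)\|u\|^2\le C\mathcal E(u)$. This is the lower bound on $\alpha(D)$.

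For $O=D_{2h}$ and $s=h$, the layer in (11) lies outside $D_h$. Thus $\alpha(D_{2h})\le C\mu(\bar x\notin D_h)$, and Lemma 1(iv) completes the proof of (i).

(ii) Write $\alpha=\alpha(O)$. By Lemma 1(i) and (iii), there is $\gamma>0$, independent of $N$, such that
$$\mathcal E(u)\ge\gamma\|u\|^2\qquad\text{whenever }u\in H_0^1(\Omega,G)\text{ and }\int u\,d\mu=0 .$$
This is a single linear constraint, so the spectral projection $\Pi$ associated with $[0,\gamma)$ has rank at most one. If the rank is one, its range is the eigenspace of $\alpha$.

Decompose $\mathbf 1_\Omega=\varphi+r$ with $\varphi=\Pi\mathbf 1_\Omega$. Whatever the rank,
$$Q_t\varphi=e^{-\alpha t}\varphi,\qquad\|Q_tr\|\le e^{-\max(\alpha,\gamma)t}\|r\| .$$
By (11),
$$\|r\|\le\|\mathbf 1_\Omega-u_s\|+\|u_s-\Pi u_s\|\le\|\mathbf 1_\Omega-u_s\|+\sqrt{\mathcal E(u_s)/\gamma}\le Ce^{-bN}.$$
Since $Q_t\mathbf 1_\Omega-e^{-\alpha t}\mathbf 1_\Omega=Q_tr-e^{-\alpha t}r$, this proves (ii).

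(iii) Take $O=D$. We may assume $x\in\Omega$. By (5), $g\mapsto Q_1g(x)$ is a linear functional on $L^2(\Omega,G)$ of norm at most $e^{C(N+|x|^2)}$. Apply it to $Q_t\mathbf 1_\Omega=e^{-\alpha t}\varphi+Q_tr$. For a suitable $t_0=C(N+|x|^2)$ and all $t\geq0$,
$$\big|\mathbb P_x(\tau_N>1+t)-e^{-\alpha t}Q_1\varphi(x)\big|\le e^{-\gamma(t-t_0)} .$$
Taking $t=t_0$ shows that $e^{-\alpha t_0}Q_1\varphi(x)\le2$. Integrating over $t\ge t_0$ then gives $\mathbb E_x\tau_N\le1+t_0+2/\alpha+1/\gamma$. ∎

## 5. From the initial law to $L^2(G)$

In this section and the next, constants may also depend on $\rho_0$ and $k$.

**Lemma 3.** *Let $\rho_0$ satisfy (I) and have a moment of order $k+1\ge2$. For every $\varepsilon>0$ there are $T,C$, with $|m_T|\le\varepsilon$, and for each $N$ an event $\Gamma$ determined by time $T$, such that:*

(i) *$\mathbb P(\Gamma^c)\le CN^{-k}$;*

(ii) *$\sup_{t\le T}|\bar X_t-m_t|\le\varepsilon$ on $\Gamma$;*

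(iii) *$\mathbb E[\mathbf 1_\Gamma\,g(X_T)]\le e^{\varepsilon N}\|g\|$ for all Borel $g\ge0$.*

*Proof.* **Moments.** By (V),
$$y\cdot\nabla V(y)\ge V(y)-V(0)-\tfrac L2|y|^2\ge c|y|^\beta-C. \tag{12}$$
Itô's formula gives $\frac d{dt}\mathbb E|Y_t|^2\le C-c\,\mathbb E|Y_t|^2$, so $m_t$ is bounded. For $n\ge2$, the function $z(t)=\mathbb E[|Y_t|^n\mid Y_0=y]$ then satisfies $z'\le C_n-c_nz^{1+(\beta-2)/n}$. The exponent exceeds one, so $z$ is bounded on $[1,\infty)$ uniformly in $y$.

Thus every moment of $\rho_t$ is bounded for $t\ge1$, and (I) implies convergence in Wasserstein distance: $W_2(\rho_t,\rho_*)\to0$. Also, (12) and the Burkholder–Davis–Gundy inequality give $\mathbb E\sup_{t\le T}|Y_t|^{k+1}<\infty$ for every $T$.

**The event.** Choose $\eta\in(0,\varepsilon]$ with $9K\eta^2/2\le\varepsilon$. Choose $S\ge1$ such that $W_2(\rho_t,\rho_*)\le\eta$ for $t\ge S$. Put $T=S+1$ and $\eta'=\eta/(1+Te^{LT})$. Then $|m_T|\le\eta$.

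Let $Y^i$ solve the mean-field equation with initial value $X^i_0$ and noise $B^i$. Using independent auxiliary variables drawn at time $0$, couple each $Y^i_S$ optimally with some $Z^i\sim\rho_*$. The pairs $(Y^i,Z^i)$ are i.i.d., and $Z=(Z^1,\dots,Z^N)\sim\rho_*^{\otimes N}$ is determined by time $S$. Set
$$\Gamma=\Big\{\frac1N\sum_i|Y^i_S-Z^i|^2\le4\eta^2\Big\}\cap\Big\{\sup_{t\le T}|\bar Y_t-m_t|\le\eta'\Big\}.$$

(i) The first event fails with probability $O(N^{-k})$ by (6). For the second, let $\zeta_i$ be the modulus of continuity of $t\mapsto Y^i_t-m_t$ on $[0,T]$ at scale $T/n$. By dominated convergence we can fix $n$ with $\mathbb E\zeta_1\le\eta'/3$. We have
$$\sup_{t\le T}|\bar Y_t-m_t|\le\bar\zeta+\max_{0\le j\le n}|\bar Y_{jT/n}-m_{jT/n}| .$$
Apply (6), with deviation $\eta'/3$, to each of these $n+2$ averages.

(ii) The differences $R^i=X^i-Y^i$ vanish at time $0$ and satisfy
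$$\dot R^i=-\big(\nabla V(X^i)-\nabla V(Y^i)\big)-(R^i-\bar R)+(\bar Y-m_t).$$
On $\Gamma$ this gives $\frac12\frac d{dt}|R|^2\le L|R|^2+\eta'\sqrt N|R|$. Hence $|R_t|\le Te^{LT}\eta'\sqrt N$ for $t\le T$. It follows that, on $\Gamma$,
$$\sup_{t\le T}|\bar X_t-m_t|\le\eta,\qquad|X_S-Z|\le3\eta\sqrt N .$$

(iii) By the Markov property at time $S$ and (4),
$$\mathbb E[\mathbf 1_\Gamma g(X_T)]\le\mathbb E\big[\mathbf 1_{\{|X_S-Z|\le3\eta\sqrt N\}}P_1g(X_S)\big]\le e^{\varepsilon N}\big(\mathbb E\,P_1(g^2)(Z)\big)^{1/2}.$$
Finally, $\mathbb E\,P_1(g^2)(Z)\le\int P_1(g^2)\,dG=\|g\|^2$. ∎

## 6. The exit time: proof of (a) and (b)

Apply Lemma 3 with $\varepsilon\le b/2$ and $2\varepsilon<\operatorname{dist}(0,\partial D)$. On $\Gamma$, the point $\bar X_T$ is then interior to $D$. For $O\in\{D,D_{2h}\}$ let $\theta_O=\inf\{t\ge0:\bar X_{T+t}\notin O\}$. The Markov property at time $T$, Lemma 3(iii) and Lemma 2(ii) give
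$$\big|\mathbb P(\Gamma,\ \theta_O>t)-e^{-\alpha(O)t}\,\mathbb P(\Gamma)\big|\le Ce^{-bN/2}e^{-\alpha(O)t},\qquad t\ge0. \tag{13}$$
So far we have not assumed that $m_t$ stays in $D$.

Now assume the hypotheses of (b), and write $\alpha=\alpha(D)\le Ce^{-bN}$. Since $m_t$ is continuous and tends to $0$, we can also require $\varepsilon<\inf_t\operatorname{dist}(m_t,\partial D)$. Then $\tau_N=T+\theta_D$ on $\Gamma$, by Lemma 3(ii). Hence (13) gives
$$\sup_{t\ge0}|\mathbb P(\tau_N>t)-e^{-\alpha t}|\le2\mathbb P(\Gamma^c)+\alpha T+Ce^{-bN/2}\le CN^{-k}. \tag{14}$$
Taking left limits gives the same bound for $\mathbb P(\tau_N\ge t)$.

Integrating (13) in $t$ gives $|\alpha\,\mathbb E[\mathbf 1_\Gamma\tau_N]-1|\le CN^{-k}$. Itô's formula and (12) give $\mathbb E|X_T|^2\le CN$. So, by the Markov property and Lemma 2(iii),
$$\alpha\,\mathbb E[\mathbf 1_{\Gamma^c}\tau_N]\le\alpha T+2\mathbb P(\Gamma^c)+C\alpha N\le CN^{-k}.$$
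Therefore
$$|\alpha\,\mathbb E\tau_N-1|\le CN^{-k}. \tag{15}$$

The stationary law $\rho_0=\rho_*$ satisfies the hypotheses of (b) for every $k$. Applying (15) to it, and noting that $\alpha t_N>0$ for each $N$, we obtain
$$|\alpha t_N-1|\le CN^{-k},\qquad c\le\alpha t_N\le C. \tag{16}$$
In particular $\sup_{s\geq0}|e^{-\alpha t_Ns}-e^{-s}|\le CN^{-k}$. Part (b) follows from (14)–(16). The bound $t_N\ge ce^{bN}$ follows from (16) and Lemma 2(i).

It remains to identify the rate in (a), which is not used elsewhere. We have $J(m)=\Lambda^*(m)-|m|^2/2$, where $\Lambda^*$ is the Legendre transform of $\Lambda$. Since $\rho_*$ has full support, $\Lambda^*$ is finite and convex, so $J$ is continuous. Cramér's theorem [DZ, §2.2] says that $\bar x$ satisfies a large deviation principle under $\rho_*^{\otimes N}$ with rate $\Lambda^*$. Inserting the weight $e^{N|\bar x|^2/2}$, we get
$$\liminf\tfrac1N\log G(\bar x\in B)\ge-\inf_BJ\quad(B\text{ open}),$$
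$$\limsup\tfrac1N\log G(\bar x\in B)\le-\min_BJ\quad(B\text{ compact}).$$
By Lemma 2(i), Lemma 1(i) and (11), for every small $s>0$,
$$c\,G(\bar x\in D_{2h}\setminus D)\le\alpha\le C_s\,G(\operatorname{dist}(\bar x,\partial D)\le s).$$
The set $\partial D$ is compact and lies in the closure of the interior of $D_{2h}\setminus D$. Letting $N\to\infty$ and then $s\to0$ gives $\frac1N\log\alpha\to-\min_{\partial D}J$. With (16), this proves (a). ∎

## 7. The entropy bound: proof of (c)

**Lemma 4.** *Let $\rho=u^2G$, with $u\ge0$, be a probability measure with finite second moment. Suppose that $F=\int u^2\log u^2\,dG$ is finite. Put $p=\rho(\bar x\notin D_{2h})$ and $I=4\mathcal E(u)$, with $I=\infty$ if $u\notin H^1(G)$. There are positive constants $\lambda,C_1,C$, independent of $\rho$ and $N$, such that*
$$\lambda F\le I+1+Np,\qquad H(\rho\,|\,\rho_*^{\otimes N})\le C_1F+C(1+Np).$$

*Proof.* Let $M=N\int|\bar x|^2d\rho$, so that $H(\rho\,|\,\rho_*^{\otimes N})=F+M/2$. We use the entropy inequality
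$$\int\psi\,d\rho'\le\int\log\frac{d\rho'}{d\nu}\,d\rho'+\log\int e^\psi d\nu,$$
valid for a probability measure $\rho'$ and a finite measure $\nu$.

For the first bound, assume $I<\infty$. The entropy inequality, (2) and (3) give
$$N\int|\bar x-f(m)|^2u^2\,d\nu_m^{\otimes N}\le C\int(|\nabla u|^2+u^2)\,d\nu_m^{\otimes N}.$$
Integrate against $\omega(dm)$ over all of $\mathbb R^d$. By (8), the result is
$$N\int\mathbb E\big|\bar x-f(\bar x+\xi/\sqrt N)\big|^2d\rho\le C(I+1).$$
Since $f$ is Lipschitz, it follows that $N\int|\bar x-f(\bar x)|^2d\rho\le C(I+1)$.

By (7) and the fact that $f(m)=o(|m|)$,
$$|m|^2\le C|m-f(m)|^2+C\mathbf 1_{\{m\notin D_{2h}\}}\qquad\text{for all }m\in\mathbb R^d.$$
Thus $M\le C(I+1+Np)$. Applying (2) with $m=0$ to the function $ue^{N|\bar x|^2/4}$ now gives
$$F\le H(\rho\,|\,\rho_*^{\otimes N})\le C(I+M)\le C(I+1+Np).$$

For the second bound, take $\psi=cN|\bar x|^2-C'N\mathbf 1_{\{\bar x\notin D_{2h}\}}$. By Lemma 1(ii) and (1), $\int e^\psi dG\le C$ if $c$ is small and $C'$ is large. The entropy inequality with $\nu=G$ gives $cM\le F+C+C'Np$. Substitute this in $F+M/2$. ∎

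*Proof of (c).* Let $F(t)$ and $p(t)$ be the quantities of Lemma 4 for $\rho=\rho^N_t$.

By (5), the law of $X_1$ given $X_0=x$ has a density $g_x$ with respect to $G$, and $\|g_x\|\le e^{C(N+|x|^2)}$. By Jensen's inequality,
$$\int g_x\log g_x\,dG\le\log\|g_x\|^2\le C(N+|x|^2).$$
Averaging over $x\sim\rho_0^{\otimes N}$ and using convexity gives $F(1)\le CN$.

Next apply (13) with $k=1$ and the larger domain $O=D_{2h}$. For $t\ge T$,
$$p(t)\le\mathbb P(\Gamma^c)+\alpha(D_{2h})\,t+Ce^{-bN/2}.$$
By Lemma 2(i) and (16), $\alpha(D_{2h})\le Ce^{-c\sqrt N}/t_N$. After decreasing $c$, we therefore have, for all $t\ge1$,
$$Np(t)\le N\mathbf 1_{\{t\le T\}}+C+Ce^{-c\sqrt N}t/t_N. \tag{17}$$

Entropy dissipation and the first bound of Lemma 4 give $F'\le-\lambda F+1+Np$ almost everywhere. By Grönwall's lemma and (17),
$$F(t)\le e^{-\lambda(t-1)}F(1)+\int_1^te^{-\lambda(t-s)}\big(1+Np(s)\big)\,ds\le C\Big(Ne^{-\lambda t}+1+e^{-c\sqrt N}\frac t{t_N}\Big).$$
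By (17), $1+Np(t)$ satisfies the same bound. The second bound of Lemma 4 now gives (c). The rate $\lambda$ comes from Lemma 4, so it does not depend on $\rho_0$. ∎
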